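\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\Log}{Log}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Optimal uniform rates for kernel-weighted martingales\\
with application in non-linear cointegrating regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound a kernel-weighted martingale sum, uniformly in the location, when the errors have $q$ conditional moments and the regressors are only assumed predictable. The bound is $\{V\log(en/V)\}^{1/2}+n^{1/q}$, where $V$ is the sum of squared weights at the location. It holds on the whole space for every bandwidth, and on a smaller domain $n$ can be replaced by the number of visits to that domain. This sharpens a theorem of Wang and Chan (2014) and removes its condition linking moments and bandwidth. We also give an almost sure version that is uniform in the bandwidth, matching lower bounds, and the exact constant when the first term dominates. As an application, we obtain the exact uniform rate of the Nadaraya--Watson estimator with a random walk regressor.
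\end{abstract}

\section{Introduction}

Consider random variables $u_t$, random vectors $x_t\in\R^d$, a bounded function $f$ and a bandwidth $h=h_n>0$, and put
\begin{equation}\label{eq:S}
S_n(x)=\sum_{t=1}^n u_tf[(x_t+x)/h],\qquad V_n(x)=\sum_{t=1}^n f^2[(x_t+x)/h].
\end{equation}
When $f$ is a kernel, $S_n(x)$ is the noise in the numerator of a kernel regression estimator. Its supremum over $x$ governs the uniform error of the estimator.

For stationary data this supremum is well understood. Einmahl and Mason \cite{EM00,EM05} found exact constants and bounds uniform in $h$ for independent samples. Hansen \cite{Ha} obtained rates for mixing sequences, and Liu and Wu \cite{LW} obtained a Gumbel limit for a class of stationary processes. For $x_t=t$, $S_n(x)$ is a weighted moving sum, and the relevant classical results are those of Lai \cite{Lai} and Cs\"org\H{o} and R\'ev\'esz \cite{CR}.

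For general regressors the basic result is Theorem 2.1 of Wang and Chan \cite{WC}. They take $u_t$ to be martingale differences with bounded conditional $q$th moments, $x_t$ predictable, $f$ Lipschitz, $h\to0$ and $nh\to\infty$. If $b_n$ grows at most polynomially and $\sup_{\|x\|\le b_n}V_n(x)=O_P(c_n)$, they prove that
\begin{equation}\label{eq:WC}
\sup_{\|x\|\le b_n}|S_n(x)|=O_P[(c_n\log n)^{1/2}]\qquad\text{provided}\qquad n\log^{q/2-1}n=O(c_n^{q/2}).
\end{equation}
Their extension to all of $\R^d$ needs moments of $x_t$. Chan and Wang \cite{CW} and Gao, Kanaya, Li and Tj{\o}stheim \cite{GKLT} gave uniform rates for integrated regressors and for null recurrent chains. Duffy \cite{Du17} treated partial sums of linear processes on the whole line and allowed serially correlated, endogenous errors. When $c_n$ is a power of $n$, his bound is of order $(c_n^{1/2}+n^{1/q})\log n$. Delattre and Ga\"iffas \cite{DG} gave bounds that need no model for the regressors, but only at a single point.

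This paper determines the size of $S_n$ in the martingale setting. For a H\"older continuous $f$ in some $L^r$, we show that, simultaneously for all $x\in\R^d$,
\[
|S_n(x)|\le O_P(1)\big[\{V_n(x)\Log(n/V_n(x))\}^{1/2}+n^{1/q}\big],
\]
where $\Log s=\max(1,\log s)$. Nothing is assumed about $h$, and nothing about $x_t$ beyond predictability. Under the hypotheses of \cite{WC} with $q>2$, the proviso in \eqref{eq:WC} becomes $n=O[(c_n\log n)^{q/2}]$, and this cannot be weakened. On a domain that the regressors visit $\nu_n$ times, $n$ is replaced by $\nu_n$. For null recurrent regressors this gains a power of $n$. We also prove a lower bound for arbitrary predictable regressors, which identifies the exact constant.

Several of the tools are borrowed. The exponential bound is of Fuk--Nagaev type \cite{FN}. Basu and Kuchibhotla \cite{BK} and Chang \cite{Ch} showed that such bounds save a logarithm in the heavy-tail term for finitely many sums of independent variables. We pass to a continuum of adaptively visited locations by combining chaining with a stopping argument in the manner of Hoffmann-J{\o}rgensen \cite{HJ}. The logarithmic weight depending on the variance, and the averaging of likelihood ratios in our lower bound, are familiar from multiscale testing; see D\"umbgen and Spokoiny \cite{DS}.

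Section~\ref{sec:main} states the upper and lower bounds, Section~\ref{sec:app} applies them to cointegrating regression, and Section~\ref{sec:proofs} contains the proofs. We write $\|x\|=\max_i|x_i|$, and $C$ denotes a constant that may change from line to line. An expression such as $v\Log(n/v)$ is zero at $v=0$. This function of $v$ is non-decreasing.

\section{Main results}\label{sec:main}

\subsection{Uniform upper bounds for a class of martingales}

Two assumptions are in force for the upper bounds.

\begin{assumption}\label{A1}
For a filtration $\{\F_t\}_{t\ge0}$, $x_t$ is $\F_{t-1}$-measurable, $u_t$ is $\F_t$-measurable and $E(u_t\mid\F_{t-1})=0$. For some $q\ge2$, $\mu:=\sup_tE(|u_t|^q\mid\F_{t-1})<\infty$ a.s.
\end{assumption}

\begin{assumption}\label{A2}
$f$ is bounded, and $|f(x)-f(x')|\le C\|x-x'\|^\alpha$ for some $0<\alpha\le1$ and all $x,x'$.
\end{assumption}

These are implied by Assumptions 2.1 and 2.2 of \cite{WC}, whose $2p$ is our $q$. In particular, $x_t$ may depend in any way on the earlier errors. For non-random sets $D_n\subset\R^d$, define the weighted number of visits
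\[
N_n=\sum_{t=1}^n\sup_{x\in D_n}|f[(x_t+x)/h]|.
\]

\begin{theorem}\label{T1}
Let Assumptions \ref{A1}--\ref{A2} hold, and let $\nu_n\ge2$ be constants with $N_n=O_P(\nu_n)$. The choice $\nu_n=n$ is always allowed.

\textup{(i)} If $\int|f|^r<\infty$ for some $r>0$, then for any $D_n$, including $D_n=\R^d$,
\begin{equation}\label{eq:T1}
\sup_{x\in D_n}\frac{|S_n(x)|}{\{V_n(x)\Log(\nu_n/V_n(x))\}^{1/2}+\nu_n^{1/q}}=O_P(1).
\end{equation}

\textup{(ii)} If $q>2$ and $D_n\subset\{\|x\|\le h\nu_n^\gamma\}$ for some $\gamma\ge1$, then, without any integrability of $f$, \eqref{eq:T1} holds with $\log\nu_n$ in place of $\Log(\nu_n/V_n(x))$.
\end{theorem}

In the almost sure version we write $S_n(x,h)$ and $V_n(x,h)$ when the bandwidth varies.

\begin{theorem}\label{T2}
Let Assumptions \ref{A1}--\ref{A2} hold with $q>2$. Fix $\gamma\ge1$ and put $\Phi_n=n^{1/q}+\max_{t\le n}|u_t|$.

\textup{(i)} If $|f(x)|\le C(1+\|x\|)^{-\kappa}$ for some $\kappa>0$, then
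\[
\sup_{|\log h|\le\log^\gamma n}\ \sup_{x\in\R^d}\frac{|S_n(x,h)|}{\big\{V_n(x,h)[\Log(n/V_n(x,h))+\log\log n]\big\}^{1/2}+\Phi_n}=O(1)\quad\text{a.s.}
\]

\textup{(ii)} Without any decay of $f$, for each non-random sequence $h=h_n$,
\[
\sup_{\|x\|\le hn^\gamma}\frac{|S_n(x)|}{\{V_n(x)\log n\}^{1/2}+\Phi_n}=O(1)\quad\text{a.s.}
\]
\end{theorem}

In the setting of \eqref{eq:WC} we obtain the following.

\begin{cor}\label{C1}
Let Assumptions \ref{A1}--\ref{A2} hold. Suppose that $b_n/h=O(n^\gamma)$ for some $\gamma$, and that $\sup_{\|x\|\le b_n}V_n(x)=O_P(c_n)$ with $c_n\ge1$ non-decreasing. Then
\begin{equation}\label{eq:C1}
\sup_{\|x\|\le b_n}|S_n(x)|=
\begin{cases}
O_P\big[(c_n\log n)^{1/2}+n^{1/q}\big],&q>2,\\[2pt]
O_P\big[\{n\log n/\Log(n/c_n)\}^{1/2}\big],&q=2.
\end{cases}
\end{equation}
If $q>2$ and the bound on $V_n$ holds a.s., then the supremum is $O[(c_n\log n)^{1/2}]$ a.s. under either of these conditions:

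\textup{(a)} $\sum_{n\ge2}(c_n\log n)^{-q/2}<\infty$;

\textup{(b)} the $u_t$ are identically distributed, $E|u_1|^q<\infty$ and $n=O[(c_n\log n)^{q/2}]$.
\end{cor}

\begin{rem}
The bound \eqref{eq:C1} contains \eqref{eq:WC}. For $q>2$ it weakens the proviso by the factor $\log^{q-1}n$. There is a gain even for independent samples, where $c_n=nh^d$. The proviso in \eqref{eq:WC} is then the usual condition $h^d\ge C^{-1}(\log n/n)^{1-2/q}$ of \cite{EM05}, while for the sum $S_n$ we need only $h^d\ge C^{-1}n^{2/q-1}/\log n$.
\end{rem}

\begin{rem}
Assumption \ref{A2} cannot be replaced by bounded variation, although that suffices for independent samples. Take $d=h=1$, $f=I_{[-1,0]}$, independent random signs $u_t$ and $x_t=\sum_{s<t}3^{-s}u_s$. For $t\le n$, $x_t-x_{n+1}$ lies in $(-1,1)$ and has the sign of $-u_t$. Hence $S_n(-x_{n+1})=\#\{t\le n:u_t=1\}\sim n/2$. This is the standard bisection example from the theory of sequential complexities \cite{RST}.
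\end{rem}

\subsection{Exact constants and optimality}

In this section $D_n=\{\|x\|\le b_n\}$, and $J_n=(b_n/h)^d$ measures the number of disjoint kernel windows in $D_n$.

\begin{assumption}\label{A3}
$f\not\equiv0$ has compact support, $J_n\to\infty$, and $\sup_{\|x\|\le2b_n}V_n(x)=O_P(c_n)$ for constants $c_n\ge1$.
\end{assumption}

\begin{assumption}\label{A4}
$q>2$, and for a constant $C$ we have $\mu\le C$ and $\sigma_t^2:=E(u_t^2\mid\F_{t-1})\ge1/C$ for all $t$.
\end{assumption}

Assumption \ref{A3} is the variance condition of \cite{WC} on a cube of twice the size. That paper verifies the condition for several classes of stationary series and for Harris recurrent chains. Put
\[
\rho_n=(c_n\log J_n)^{1/2},\qquad W_n(x)=\sum_{t=1}^n\sigma_t^2f^2[(x_t+x)/h].
\]
Let $\underline W_n$ and $\overline W_n$ be the infimum and supremum of $W_n$ on $D_n$, and set $0/0=0$.

\begin{theorem}\label{T3}
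Let Assumptions \ref{A1}--\ref{A3} hold.

\textup{(i)} We have $N_n=O_P(J_nc_n)$ and $\sup_{x\in D_n}|S_n(x)|=O_P[\rho_n+(J_nc_n)^{1/q}]$.

\textup{(ii)} If Assumption \ref{A4} holds and $c_n/\log J_n\to\infty$, then
\[
\sup_{x\in D_n}|S_n(x)|\ge\underline W_n\,(2\log J_n/\overline W_n)^{1/2}-o_P(\rho_n).
\]

\textup{(iii)} If Assumption \ref{A4} holds and $J_nc_n=o(\rho_n^q)$, then, uniformly in $x\in D_n$,
\[
|S_n(x)|\le\{2W_n(x)\log J_n\}^{1/2}+o_P(\rho_n).
\]
\end{theorem}

The condition $J_nc_n=o(\rho_n^q)$ implies $c_n/\log J_n\to\infty$. Indeed, if $c_n=O(\log J_n)$ along a subsequence, it would give $J_n=o(\log^qJ_n)$ there. So (ii) and (iii) combine to a law of the logarithm.

\begin{cor}\label{C2}
Under the conditions of Theorem \ref{T3}\textup{(iii)}, if $c_n/\underline W_n=O_P(1)$ and $\overline W_n/\underline W_n\to_P1$, then
\[
\sup_{x\in D_n}\frac{|S_n(x)|}{\{2W_n(x)\log J_n\}^{1/2}}\to_P1 .
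\]
\end{cor}

The heavy-tail terms are also unavoidable. In the next theorem $\{x_t\}$ is a given process, and the errors are taken independent of it.

\begin{theorem}\label{T4}
\textup{(i)} Let $q>2$, let Assumptions \ref{A2}--\ref{A3} hold, and suppose that $c_n/\inf_{D_n}V_n=O_P(1)$. Let $R_n>0$ be constants. Then $\sup_{D_n}|S_n|=O_P(R_n)$ for every i.i.d.\ symmetric sequence with $E|u_1|^q<\infty$ if and only if
\[
\rho_n+(J_nc_n)^{1/q}=O(R_n).
\]

\textup{(ii)} Let $q\ge2$, $f(z_0)\ne0$, $\phi_n\ge1$ and $\sum_n\phi_n^{-q}=\infty$. There are independent symmetric $u_t$ with $E|u_t|^q=1$ such that $\limsup_n|S_n(hz_0-x_n)|/\phi_n=\infty$ a.s.
\end{theorem}

\begin{rem}
Let the $x_t$ be i.i.d.\ uniform on $[-1,1]^d$, with $c_n=nh^d$, $c_n/\log n\to\infty$ and $c_n\le n^{1-\eps}$. Take $b_n=1/2$. Chernoff's bound for the counts in small cubes gives the variance conditions of Theorem \ref{T4}(i). Here $J_nc_n\asymp n$ and $\log J_n\asymp\log n$. Thus, for $q>2$, the rate in \eqref{eq:C1} is attained, and $n=O[(c_n\log n)^{q/2}]$ is necessary for the conclusion of \eqref{eq:WC}. With $b_n=2$, Theorem \ref{T4}(ii) shows that the series condition in Corollary \ref{C1}(a) cannot be weakened.

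Now take $q=2$, $x_t=0$, $z_0=0$, $c_n=n$ and $\phi_n=(n\Log n)^{1/2}$ in Theorem \ref{T4}(ii). It follows that the almost sure part of Theorem 2.1 in \cite{WC} needs $q>2$.
\end{rem}

\section{Applications in non-linear cointegrating regression}\label{sec:app}

Suppose that $y_t=m(x_t)+u_t$, where $m$ is unknown and $x_t$ may be non-stationary. Let $K\ge0$ be Lipschitz, supported in $\{\|s\|\le1\}$, with $\int K=1$. Put $T_n(x)=\sum_{t\le n}K[(x_t-x)/h]$. Where $T_n(x)>0$, the Nadaraya--Watson estimator and its noise-free version are
\[
\hat m(x)=\frac1{T_n(x)}\sum_{t=1}^ny_tK[(x_t-x)/h],\qquad
\bar m(x)=\frac1{T_n(x)}\sum_{t=1}^nm(x_t)K[(x_t-x)/h].
\]
The bias satisfies $|\bar m(x)-m(x)|\le\sup_{\|x'-x\|\le h}|m(x')-m(x)|$, so we consider only $\hat m-\bar m$.

\begin{theorem}\label{T5}
Let Assumption \ref{A1} hold. Suppose that the number of $t\le n$ with $x_t$ within distance $h$ of $D_n$ is $O_P(\nu_n)$, where $\nu_n\ge2$. Then, uniformly over $x\in D_n$ with $T_n(x)>0$,
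\[
|\hat m(x)-\bar m(x)|\le O_P(1)\left[\Big\{\frac{\Log(\nu_n/T_n(x))}{T_n(x)}\Big\}^{1/2}+\frac{\nu_n^{1/q}}{T_n(x)}\right].
\]
\end{theorem}

For a random walk we can give the constant. The increments of the walk may be correlated with earlier errors, as Assumption \ref{A1} permits.

\begin{theorem}\label{T6}
Let $d=1$ and $x_t=\sum_{j\le t}\epsilon_j$, where the $\epsilon_j$ are i.i.d.\ with mean $0$, variance $1$ and characteristic function in $L^{p_0}$ for some $p_0\ge1$. Let Assumptions \ref{A1} and \ref{A4} hold with constant $\sigma_t^2=\sigma^2$. Let $h\to0$ and $\sqrt nh/\log^2n\to\infty$. For $0<b_n\le\infty$ put $\beta_n=\min(b_n,\sqrt n)$, and suppose that
\[
\beta_n/h\to\infty,\qquad \sqrt n\beta_n=o\big[\{\sqrt nh\log(\beta_n/h)\}^{q/2}\big].
\]
Fix $0<\eta<1$ and let $G_n=\{|x|\le b_n:T_n(x)>\eta T_n(0)\}$. Then
\[
\sup_{x\in G_n}\Big\{\frac{T_n(x)}{2\log(\beta_n/h)}\Big\}^{1/2}|\hat m(x)-\bar m(x)|\to_P\sigma\Big(\int K^2\Big)^{1/2}.
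\]
If $b_n=o(\sqrt n)$, then $G_n=[-b_n,b_n]$ with probability tending to one.
\end{theorem}

\begin{rem}
Take $m$ Lipschitz and $h=(\log n/\sqrt n)^{1/3}$, which balances bias and noise. On a fixed interval, Theorem \ref{T6} gives $\sup|\hat m-m|=O_P(h)$ with $q=3$. By Theorem \ref{T4}(i), no smaller $q$ gives this rate for the noise term. With this bandwidth, \eqref{eq:WC} needs $q>6$ and Theorem 3.1 of \cite{WC} needs $q\ge8$. For $b_n=\infty$, $G_n$ is a maximal domain of the kind introduced in \cite{Du17}, and $q=6$ suffices.
\end{rem}

\begin{rem}
Our results concern martingale difference errors and do not cover the serially correlated errors of \cite{Du17}. The exact constant is proved only for compactly supported kernels, and we do not obtain a limit distribution for the supremum.
\end{rem}

\section{Proofs of main results}\label{sec:proofs}

We begin with a maximal inequality. In Lemmas \ref{L1}--\ref{L2} and Proposition \ref{P1}, $\{u_t,\F_t\}_{t\le n}$ is a martingale difference sequence with
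\begin{equation}\label{eq:norm}
E(u_t^2\mid\F_{t-1})\le1,\qquad E(|u_t|^q\mid\F_{t-1})\le\mu_0,
\end{equation}
where $q\ge2$ and $\mu_0$ is a constant. Other constants may depend on $q$ and $\mu_0$.

\begin{lem}\label{L1}
Let $g_t$ be predictable with $|g_t|\le1$. For $0<\eps\le1$ there is $C_\eps$ such that, for all $\theta,y>0$ and $\psi=(1+\eps)\theta^2/2+C_\eps\theta^qe^{\theta y}$,
\[
Y_k=\exp\Big(\theta\sum_{t\le k}g_tu_t-\psi\sum_{t\le k}g_t^2\Big)\,I\Big(\max_{t\le k}|g_tu_t|\le y\Big),\qquad Y_0=1,
\]
is a supermartingale.
\end{lem}

\begin{proof}
Choose $s_0>0$ such that $e^s\le1+s+(1+\eps)s^2/2$ for all $s\le s_0$. The right-hand side is positive for every real $s$. Hence, for all $s$,
\[
e^sI(s\le\theta y)\le1+s+(1+\eps)s^2/2+s_0^{-q}|s|^qe^{\theta y}.
\]
Put $s=\theta g_tu_t$ and $C_\eps=\mu_0s_0^{-q}$. Since $|g_t|^q\le g_t^2$, the conditional expectation of the right-hand side is at most $1+\psi g_t^2\le e^{\psi g_t^2}$.
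\end{proof}

Now fix predictable weights $w_t\in[0,1]$ and a number $N\ge2$, and put $y=N^{1/q}$. Call a time $k\le n$ \emph{regular} if
\[
\sum_{t\le k}w_t\le N\qquad\text{and}\qquad\max_{t\le k}w_t^{1/2}|u_t|\le y.
\]
For $\Lambda\ge1$, Markov's inequality and $w_t^{q/2}\le w_t$ give
\begin{equation}\label{eq:reg}
P\Big(\sum_{t\le n}w_t\le N/\Lambda,\ n\text{ is not regular}\Big)\le\frac{\mu_0}NE\sum_{t\le n}w_tI\Big(\sum_{s\le t}w_s\le N/\Lambda\Big)\le\frac{\mu_0}\Lambda.
\end{equation}

\begin{lem}\label{L2}
Let $g_t(i)$, with $i$ in a countable set, be predictable and satisfy $g_t^2(i)\le w_t$ and $\sum_ig_t^2(i)\le Bw_t$. Let $0<v\le N$ and $L\ge1$. Outside an event of probability at most $2(BN/v)e^{-L}$,
\[
\Big|\sum_{t\le k}g_t(i)u_t\Big|\le C\Big[(vL)^{1/2}+y\Big(1+\frac L{\log(eN/v)}\Big)\Big]
\]
for all $i$ and all regular $k$ such that $\sum_{t\le k}g_t^2(i)\le v$.
\end{lem}

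\begin{proof}
Multiplying $g_t(i)$ by $I(\sum_{s\le t}w_s\le N)$ changes nothing up to a regular time. So we may assume that $\sum_i\sum_tg_t^2(i)\le BN$. Let $M_k(i)=\sum_{t\le k}g_t(i)u_t$, and let $\tau_i$ be the first $k$ with $|M_k(i)|>v^{1/2}$. By Kolmogorov's inequality for martingales,
\begin{equation}\label{eq:kol}
\sum_iP(\tau_i\le n)\le v^{-1}E\sum_i\sum_tg_t^2(i)\le BN/v.
\end{equation}
For regular $k$ we have $|M_{k\wedge\tau_i}(i)|\le v^{1/2}+y$.

Put $\ell=\log(eN/v)$ and $\theta=\min\{(L/v)^{1/2},\ell/(2y)\}$, and take $\psi$ from Lemma \ref{L1} with $\eps=1$. Then $v\theta^2\le L$ and
\[
v\theta^qe^{\theta y}=(v/N)(\theta y)^qe^{\theta y}\le C(v/N)e^{2\theta y}\le C,
\]
so $v\psi\le CL$. Let $Y^\pm(i)$ be the supermartingales of Lemma \ref{L1} with coefficients $\pm g_t(i)I(t>\tau_i)$. They equal $1$ up to time $\tau_i$. The maximal inequality for non-negative supermartingales, applied conditionally on $\F_{\tau_i}$, gives
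\[
P\Big(\max_kY_k^\pm(i)>e^L\Big)\le e^{-L}P(\tau_i\le n).
\]
By \eqref{eq:kol}, the union of these events has probability at most $2(BN/v)e^{-L}$. Outside it, for $i$ and $k$ as in the statement,
\[
|M_k(i)-M_{k\wedge\tau_i}(i)|\le(L+v\psi)/\theta\le C\{(vL)^{1/2}+yL/\ell\}.\qedhere
\]
\end{proof}

\begin{prop}\label{P1}
Let $T\subset\R^{d'}$ be non-random, and let $a_t(z)$, $z\in T$, be predictable. Suppose that for constants $A,H\ge1$, $r>0$ and $0<\alpha\le1$, and for every $t$:

\textup{(a)} $|a_t(z)|\le w_t$;

\textup{(b)} $|a_t(z)-a_t(z')|\le A\|z-z'\|^\alpha$;

\textup{(c)} for $0<\delta\le1$, the set $\{z\in T:|a_t(z)|>\delta\}$ meets at most $H\delta^{-r}$ of the unit cubes $\mathbf j+[0,1)^{d'}$, $\mathbf j\in\mathbb Z^{d'}$.

\noindent Let $\lambda\ge1$. Outside an event of probability at most $CHe^{-\lambda}$, for all regular $k$ and all $z\in T$,
\begin{equation}\label{eq:P1}
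\Big|\sum_{t\le k}a_t(z)u_t\Big|\le C\big[\{U(\ell+\lambda)\}^{1/2}+y(1+\lambda/\ell)\big],
\end{equation}
where $U=\sum_{t\le k}a_t^2(z)$ and $\ell=\log(eN/U)$. The constant depends only on $q,\mu_0,d',\alpha,A$ and $r$.

If $q>2$ and $\lambda\le C_1\log N$, the factor $1+\lambda/\ell$ may be deleted, with $C$ then depending also on $C_1$.
\end{prop}

\begin{proof}
Choose an integer $p$ with $2^{p\alpha}\ge\max(4,A)$. For $j\ge0$, call the half-open dyadic cubes of side $2^{-p(j+1)}$ that meet $T$ the cubes of level $j$. By (b), $a_t$ oscillates by at most $4^{-j}$ on each of them. Fix a point $z_Q\in Q\cap T$ in each such cube $Q$, and define
\[
\bar a_t(Q)=a_t(z_Q)\,I(|a_t(z_Q)|>4^{-j}).
\]
If $Q_j(z)$ is the cube of level $j$ containing $z$, then
\begin{equation}\label{eq:approx}
|\bar a_t(Q_j(z))-a_t(z)|\le2\min(4^{-j},w_t)\le2^{1-j}w_t^{1/2}.
\end{equation}
A non-zero $\bar a_t(Q)$ at level $j$ requires $w_t>4^{-j}$. By (c), the number of such cubes is therefore at most
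\begin{equation}\label{eq:count}
H4^{j(r+1)}2^{pd'(j+1)}w_t.
\end{equation}

For each $j\ge0$ we apply Lemma \ref{L2} to two families:
\begin{align*}
g_t(Q)&=\bar a_t(Q)/3,&&Q\text{ of level }j,&&v=4^{-j}N;\\
g_t(Q)&=2^j\{\bar a_t(Q)-\bar a_t(Q')\}/3,&&Q\text{ of level }j+1,&&v=N.
\end{align*}
Here $Q'$ is the cube of level $j$ containing $Q$. By (a) and \eqref{eq:approx}, both families satisfy $g_t^2(Q)\le w_t$. By \eqref{eq:count}, both satisfy $\sum_Qg_t^2(Q)\le He^{\Gamma(j+1)}w_t$ for a constant $\Gamma$. Take $L=L_j=\lambda+(\Gamma+3)(j+1)$. The exceptional events then have total probability at most
\[
4He^{-\lambda}\sum_{j\ge0}4^je^{-3(j+1)}\le CHe^{-\lambda}.
\]

Work outside these events, and fix a regular $k$ and $z\in T$. If $U=0$, the sum in \eqref{eq:P1} vanishes. Otherwise $0<U\le N$, and we choose $j_0\ge0$ with $4^{-j_0-1}N<U\le4^{-j_0}N$. Then $j_0+1\asymp\ell$, $L_{j_0}\le C(\ell+\lambda)$ and $2^{-j_0}N^{1/2}\le2U^{1/2}$. By \eqref{eq:approx},
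\[
\Big\{\sum_{t\le k}\bar a_t^2(Q_{j_0}(z))\Big\}^{1/2}\le U^{1/2}+2^{1-j_0}N^{1/2}\le3(4^{-j_0}N)^{1/2}.
\]
So the bound for the first family applies. It shows that $|\sum_{t\le k}\bar a_t(Q_{j_0}(z))u_t|$ is at most the right-hand side of \eqref{eq:P1}.

Next, $\bar a_t(Q_j(z))\to a_t(z)$ as $j\to\infty$. Telescoping and using the second family, we get
\begin{align*}
\Big|\sum_{t\le k}\{a_t(z)-\bar a_t(Q_{j_0}(z))\}u_t\Big|
&\le C\sum_{j\ge j_0}2^{-j}\{(NL_j)^{1/2}+yL_j\}\\
&\le C2^{-j_0}\{(NL_{j_0})^{1/2}+yL_{j_0}\}.
\end{align*}
Since $2^{-j_0}\le1/(j_0+1)\le C/\ell$, this is also at most the right-hand side of \eqref{eq:P1}.

For the last assertion there are two cases. If $U\le N^{1/2+1/q}$, then $\ell\ge(1/2-1/q)\log N$ and $\lambda/\ell$ is bounded. Otherwise $y\lambda/\ell\le C_1N^{1/q}\log N\le CU^{1/2}$, because $1/q<1/4+1/(2q)$.
\end{proof}

In proving Theorems \ref{T1}--\ref{T2} and Corollary \ref{C1}, we may assume that $|f|\le1$ and $\mu\le1$, so that \eqref{eq:norm} holds with $\mu_0=1$. To see this, replace $u_t$ by $M^{-1/q}u_tI\{E(|u_t|^q\mid\F_{t-1})\le M\}$. On $\{\mu\le M\}$ this is only a change of scale, and the probability of that event tends to one as $M\to\infty$.

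\begin{proof}[Proof of Theorem \ref{T1}]
Let $T=D_n/h$, $a_t(z)=f(x_t/h+z)$ and $w_t=\sup_T|a_t|$. Conditions (a) and (b) of Proposition \ref{P1} hold. Take $N=\Lambda^2\nu_n$. By \eqref{eq:reg}, $n$ is regular with probability at least $1-P(N_n>\Lambda\nu_n)-1/\Lambda$, which is close to one for large $\Lambda$.

(i) Suppose that $|a_t(z')|>\delta$. Then $|f(x_t/h+z)|\ge\delta/2$ on the cube $\|z-z'\|\le\min\{1,(\delta/2A)^{1/\alpha}\}$. Pick one such $z'$ in each unit cube that meets $\{|a_t|>\delta\}$. No point belongs to more than $3^d$ of the resulting small cubes. Integrating $|f|^r$ over them shows that there are at most $C\delta^{-r-d/\alpha}$ of them. Thus (c) holds with a constant $H$ and exponent $r+d/\alpha$. Take $\lambda$ to be a large constant in \eqref{eq:P1}. Since $\ell+\lambda\le C_{\Lambda,\lambda}\Log(\nu_n/U)$ and $\ell\ge1$, we obtain \eqref{eq:T1}.

(ii) Here $T$ meets at most $H=C\nu_n^{\gamma d}$ unit cubes, so (c) holds. Take $\lambda=\gamma d\log\nu_n+\lambda_0$ with a large constant $\lambda_0$. Apply the last assertion of Proposition \ref{P1} and the inequality $U\ell\le U\log(eN)+1$.
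\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use $w_t=1$. By the Borel--Cantelli lemma, a.s. $\max_{t\le n}|u_t|\le n^{1/q}\log n$ for all large $n$. Let $i(n)$ be the least integer $i$ with $2^i\ge\max(n,\max_{t\le n}|u_t|^q)$. Then $n$ is regular for $N=2^{i(n)}$, and a.s. for large $n$,
\begin{equation}\label{eq:in}
n\le2^{i(n)}\le2n\log^qn,\qquad 2^{i(n)/q}\le2\Phi_n.
\end{equation}

(i) For an integer $l$ put $a_t(z,s)=f[(2^{-l}x_t+z)/s]$ on $T=\R^d\times[1,2]$. For $\xi\in\R^d$ and $s,s'\in[1,2]$,
\[
|f(\xi/s)-f(\xi/s')|\le C\min\{(\|\xi\||s-s'|)^\alpha,(1+\|\xi\|)^{-\kappa}\}\le C|s-s'|^{\alpha\kappa/(\alpha+\kappa)}.
\]
As $f$ is bounded, (b) holds with exponent $\alpha\kappa/(\alpha+\kappa)$. Condition (c) holds with $r=d/\kappa$ and a constant $H$. None of these constants depends on $l$.

For each $i\ge2$ and $|l|\le3i^\gamma$, apply Proposition \ref{P1} up to time $2^i$, with $N=2^i$ and $\lambda=(\gamma+2)\log i$. The exceptional probabilities have sum at most $C\sum_ii^{-2}$. So a.s. none of the exceptional events occurs once $i$ is large.

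If $|\log h|\le\log^\gamma n$, then $h=2^ls$ with $s\in[1,2]$ and $|l|\le3i(n)^\gamma$. Use the last assertion of Proposition \ref{P1} with $i=i(n)$, $k=n$ and $z=2^{-l}x$. By \eqref{eq:in}, $y\le2\Phi_n$ and $\ell+\lambda\le C\{\Log(n/U)+\log\log n\}$. This proves (i).

(ii) For each $i\ge1$ and each $n\le2^i$, apply Proposition \ref{P1} to $a_t(z)=f(x_t/h_n+z)$ on $\{\|z\|\le n^\gamma\}$. Take $N=2^i$, $H=C2^{i\gamma d}$ and $\lambda=(\gamma d+2)i$. The exceptional probabilities are summable over the pairs $(i,n)$. Now take $i=i(n)$, and use the last assertion of the proposition, \eqref{eq:in} and $U\ell\le U\log(eN)+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For $q>2$, \eqref{eq:C1} is Theorem \ref{T1}(ii) with $\nu_n=n$. Put $\phi_n=(c_n\log n)^{1/2}$. Under (a), monotonicity gives $n=o(\phi_n^q)$, and the Borel--Cantelli lemma gives $|u_n|\le\phi_n$ eventually. Under (b), the same lemma gives $|u_n|\le n^{1/q}$ eventually. In both cases $\Phi_n=O(\phi_n)$ a.s., and Theorem \ref{T2}(ii) applies.

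Let $q=2$. We may assume that $c_n\le n$. Put $\ell=\Log(n/c_n)$ and $y=(n\ell/\log n)^{1/2}$, so that the claimed rate is $n/y$. Let
\[
\xi_t=u_tI(|u_t|\le y)-E[u_tI(|u_t|\le y)\mid\F_{t-1}].
\]
Since $E\sum_t|u_t-\xi_t|\le2n/y$, we may replace $u_t$ by $\xi_t$. Moving $x$ to a grid of mesh $hn^{-1/\alpha}$ costs at most $Cn^{-1}\sum_t|\xi_t|=O_P(1)$, and the grid has polynomially many points. Apply Lemma \ref{L1} to $\xi_t$ with $\eps=1$, level $2y$ and $\theta=\ell/(4y)$. Then
\[
c_n\psi\le C(c_n/n)\,\ell e^{\ell/2}\log n\le C\log n .
\]
By Markov's inequality and a union bound, the maximum over the grid is $O_P(\theta^{-1}\log n)=O_P(n/y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $J,c,\rho$ for $J_n,c_n,\rho_n$. Put $D=\{\|z\|\le b_n/h\}$, and let $f$ be supported in $\{\|s\|\le r_0\}$.

\emph{Part} (i). For $z\in D$, let $\pi(z)=\#\{t\le n:\|x_t/h+z\|\le r_0+1\}$. There is a cube on which $|f|$ is bounded away from zero, and finitely many of its translates cover $\{\|s\|\le r_0+1\}$. Hence
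\[
\pi(z)\le C\sum_iV_n(h(z+s_i))
\]
for a fixed finite set of vectors $s_i$. Since $b_n/h\to\infty$, Assumption \ref{A3} gives $\sup_D\pi=O_P(c)$. Every $t$ that contributes to $N_n$ is counted in $\pi(z)$ for one of the $O(J)$ integer points $z\in D$. Thus $N_n=O_P(Jc)$, and (i) follows from Theorem \ref{T1}(i).

\emph{Notation for} (ii) \emph{and} (iii). Put $a_t(z)=\sigma_tf(x_t/h+z)$, and replace $u_t$ by $u_t/\sigma_t$. Then \eqref{eq:norm} holds with $E(u_t^2\mid\F_{t-1})=1$. After multiplying $f$ by a constant, $w_t:=\sup_D|a_t|\le1$. Write
\[
S(z)=\sum_ta_t(z)u_t=S_n(hz),\qquad W(z)=\sum_ta_t^2(z)=W_n(hz).
\]
For a large constant $\Lambda$, the event
\[
\mathcal A=\Big\{\overline W_n\le\Lambda c,\ \sup_D\pi\le\Lambda c,\ \sum_tw_t\le\Lambda Jc\Big\}
\]
has probability close to one for all large $n$. Fix $0<\eps<1$, and let $\mathcal V$ be the set of positive integer multiples of $\eps c$ not exceeding $(\Lambda+1)c$. Its cardinality does not depend on $n$.

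\emph{Part} (ii). Choose $z_1,\dots,z_{J'}\in D$ at mutual distances greater than $2r_0$, with $J'\ge J/C$. Fix $v\in\mathcal V$ and put
\[
g_{ti}=a_t(z_i)I\Big(\sum_{s\le t}a_s^2(z_i)\le v\Big),\qquad\theta=(1-\eps)(2\log J/v)^{1/2}.
\]
Then $\sum_tg_{ti}^2\le v$ and $\theta\to0$. For each $t$, at most one of the $g_{ti}$ is non-zero.

Choose $B$ with $\mu_0B^{2-q}\le\eps$, and let $\xi_t=u_tI(|u_t|\le B)-E[u_tI(|u_t|\le B)\mid\F_{t-1}]$. Then
\[
|\xi_t|\le2B,\qquad E(\xi_t^2\mid\F_{t-1})\le1,\qquad E(u_t\xi_t\mid\F_{t-1})\ge1-\eps.
\]
Define $Z_i=\prod_{t\le n}(1+\theta g_{ti}\xi_t)$ and $\bar Z=\sum_iZ_i/J'$. For large $n$ all factors lie in $[1/2,2]$, and $Z_i$ is the terminal value of a positive martingale with mean one. As $s\to0$,
\[
(1+s)^{1+\eps}\le1+(1+\eps)s+\{\eps(1+\eps)/2+o(1)\}s^2.
\]
It follows that, uniformly in $i$ and for large $n$,
\[
EZ_i^{1+\eps}\le\exp\big[\{\eps(1+\eps)/2+o(1)\}\theta^2v\big]\le J^{\eps(1-\eps)}.
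\]
At each time at most one of these martingales moves. Hence the quadratic variation of their sum is the sum of their quadratic variations $[Z_i]$. We use Burkholder's two-sided square function inequality with exponent $1+\eps$ \cite[Theorem 2.10]{HH}, together with $(1+\eps)/2\le1$, to get
\[
E\Big|\sum_i(Z_i-1)\Big|^{1+\eps}\le C_\eps\sum_iE[Z_i]^{(1+\eps)/2}\le C_\eps\sum_iE|Z_i-1|^{1+\eps}\le C_\eps J'J^{\eps(1-\eps)}.
\]
Therefore $E|\bar Z-1|^{1+\eps}=O(J^{-\eps^2})$.

Let $P_i$ be the probability measure with density $Z_i$. Under $P_i$, the conditional mean of $g_{ti}u_t$ given $\F_{t-1}$ is $\theta g_{ti}^2E(u_t\xi_t\mid\F_{t-1})\ge(1-\eps)\theta g_{ti}^2$. Its conditional second moment is at most $2g_{ti}^2$. Consider
\[
\mathcal B_i=\Big\{\sum_tg_{ti}u_t<(1-\eps)\theta\sum_tg_{ti}^2-\eps\theta v\Big\}.
\]
Chebyshev's inequality gives $P_i(\mathcal B_i)\le2/(\eps^2\theta^2v)=O(1/\log J)$, uniformly in $i$. Consequently
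\[
P\Big(\bigcap_i\mathcal B_i\Big)\le E|\bar Z-1|+\frac1{J'}\sum_iP_i(\mathcal B_i)\to0.
\]
So, with probability tending to one, for each $v\in\mathcal V$ some $\mathcal B_i$ fails.

On $\mathcal A$ choose $v\in\mathcal V$ with $\overline W_n\le v\le\overline W_n+\eps c$. For this $v$ we have $g_{ti}=a_t(z_i)$, and hence
\[
\sup_DS\ge(1-\eps)^2\underline W_n(2\log J/v)^{1/2}-\eps(2v\log J)^{1/2}.
\]
Moreover, $\underline W_n(\overline W_n^{-1/2}-v^{-1/2})\le v^{1/2}-\overline W_n^{1/2}\le(\eps c)^{1/2}$. Thus
\[
\sup_DS\ge\underline W_n(2\log J/\overline W_n)^{1/2}-C(\Lambda\eps)^{1/2}\rho .
\]
Since $\eps$ can be taken arbitrarily small for each $\Lambda$, (ii) follows.

\emph{Part} (iii). Take $N=\Lambda^2Jc$, so that $y=N^{1/q}=o(\rho)$. By \eqref{eq:reg}, the event $\mathcal A'=\mathcal A\cap\{n\text{ is regular}\}$ has probability at least $P(\mathcal A)-\mu_0/\Lambda$. Fix $0<\delta\le1$. On $\mathcal A$, for $z,z'\in D$ with $\|z-z'\|\le\delta$,
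\begin{equation}\label{eq:inc}
\sum_t\{a_t(z)-a_t(z')\}^2\le C\delta^{2\alpha}\pi(z)\le C\Lambda\delta^{2\alpha}c.
\end{equation}
The field $\{a_t(z)-a_t(z')\}/2$ on $\{(z,z')\in D^2:\|z-z'\|\le1\}$ satisfies (a)--(c) with a constant $H$. Apply the last assertion of Proposition \ref{P1} with $\lambda=\log J$. The function $U\log(eN/U)$ increases on $(0,N]$. So by \eqref{eq:inc}, on $\mathcal A'$ and outside an event of probability $O(1/J)$,
\begin{equation}\label{eq:mod}
\sup_{z,z'\in D,\ \|z-z'\|\le\delta}|S(z)-S(z')|\le C\Lambda^{1/2}\delta^\alpha\rho+o(\rho).
\end{equation}
Here $C$ does not depend on $\delta$ or $\Lambda$.

For $v\in\mathcal V$ take $\theta=(2\log J/v)^{1/2}$ in Lemma \ref{L1}. Then $\theta y=o(\log J)$ and
\[
v\theta^q=O(c\rho^{-q}\log^qJ)=o(J^{-1}\log^qJ).
\]
Hence $v\psi=(1+\eps)\log J+o(1)$. By Markov's inequality, uniformly in $z'\in D$,
\[
P\big(\mathcal A',\ W(z')\le v,\ |S(z')|>(1+\eps)(2v\log J)^{1/2}\big)\le2e^{-2(1+\eps)\log J+v\psi}=O(J^{-1-\eps}).
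\]
The grid $D\cap\delta\mathbb Z^d$ has $O(J)$ points. So, with probability tending to one, none of these events occurs for $z'$ in the grid and $v\in\mathcal V$.

Given $z\in D$, choose a grid point $z'$ within distance $\delta$, and $v\in\mathcal V$ with $W(z')\le v\le W(z')+\eps c$. By \eqref{eq:inc},
\[
v^{1/2}\le W(z)^{1/2}+C(\Lambda c)^{1/2}\delta^\alpha+(\eps c)^{1/2}.
\]
Together with \eqref{eq:mod}, this gives
\[
|S(z)|\le\{2W(z)\log J\}^{1/2}+C\Lambda^{1/2}(\eps^{1/2}+\delta^\alpha)\rho+o(\rho)
\]
for all $z\in D$, on $\mathcal A'$ and outside an event of probability $o(1)$. Since $\eps$ and $\delta$ are arbitrary, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\F_t$ be generated by the whole regressor sequence and $u_1,\dots,u_t$.

(i) Sufficiency is Theorem \ref{T3}(i). For necessity, let $\mathcal I_n$ be the set of $t\le n$ with $\sup_{x\in D_n}|f[(x_t+x)/h]|=\|f\|_\infty$. Choose at least $J_n/C$ points $z_i$ with $\|z_i\|\le b_n/(2h)$, at mutual distances greater than $2r_0$. For each $i$, at least $V_n(hz_i)/\|f\|_\infty^2$ indices $t$ satisfy $f(x_t/h+z_i)\ne0$. These sets of indices are disjoint. For large $n$ they lie in $\mathcal I_n$, since the support of $z\mapsto f(x_t/h+z)$ is then contained in $\{\|z\|\le b_n/h\}$. Thus
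\begin{equation}\label{eq:many}
J_nc_n/\#\mathcal I_n=O_P(1).
\end{equation}

Suppose that $J_nc_n/R_n^q$ is unbounded. Choose $n_1<n_2<\cdots$ such that
\[
\zeta_k:=J_{n_k}c_{n_k}\ge2^kk\max\{1,(kR_{n_k})^q\}.
\]
Let $u_1$ be symmetric, with the law of $|u_1|$ putting mass $k/\zeta_k$ at $kR_{n_k}$ for each $k\ge1$ and the remaining mass at zero. Then $E|u_1|^q\le1$. By \eqref{eq:many}, with probability tending to one some $t\in\mathcal I_{n_k}$ has $|u_t|\ge kR_{n_k}$.

For independent symmetric vectors $X_t$ in a Banach space, L\'evy's inequality states that $P(\max_t\|X_t\|>s)\le2P(\|\sum_tX_t\|>s)$; see \cite[Proposition 2.3]{LT}. Apply it in $C(D_{n_k})$, conditionally on the regressors, to obtain
\[
\liminf_kP\Big(\sup_{D_{n_k}}|S_{n_k}|>kR_{n_k}\|f\|_\infty/2\Big)\ge1/2.
\]
This contradicts the assumed rate. Hence $J_nc_n=O(R_n^q)$.

Now suppose that $\rho_n/R_n\to\infty$ along a subsequence. Along it, $J_nc_n=o(\rho_n^q)$, and so $c_n/\log J_n\to\infty$. Theorem \ref{T3}(ii) with independent random signs $u_t$ then gives $\rho_n/\sup_{D_n}|S_n|=O_P(1)$ along the subsequence. This is again a contradiction.

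(ii) Choose $\chi_n\ge1$ with $\chi_n\to\infty$ and $\sum_n(\chi_n\phi_n)^{-q}=\infty$. Let $u_n$ take each of the values $\pm\chi_n\phi_n$ with probability $(\chi_n\phi_n)^{-q}/2$, and be zero otherwise. The variable $S_n(hz_0-x_n)$ is the sum of $f(z_0)u_n$ and an $\F_{n-1}$-measurable term. Therefore
\[
P\big(|S_n(hz_0-x_n)|\ge|f(z_0)|\chi_n\phi_n\mid\F_{n-1}\big)\ge(\chi_n\phi_n)^{-q}/2.
\]
By the conditional Borel--Cantelli lemma, these events occur infinitely often a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
With $f=K$, we have $\hat m(x)-\bar m(x)=S_n(-x)/T_n(x)$ and $V_n(-x)\le CT_n(x)$. Apply Theorem \ref{T1}(i) on $-D_n$, and use the monotonicity of $v\Log(\nu_n/v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Put $c_n=\sqrt nh$. We use the following case of Theorem 3.1(i) of Duffy \cite{Du16}. Under the stated conditions on $\epsilon_j$ and $h$, for each compactly supported Lipschitz function $g$ and each $A>0$,
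\[
c_n^{-1}\sum_{t=1}^ng[(x_t-\sqrt na)/h]\ \Rightarrow\ \mathcal L(a)\int g\qquad\text{in }\ell^\infty[-A,A].
\]
Here $\mathcal L$ is the local time at time one of standard Brownian motion. It is continuous, and $\mathcal L(0)>0$ a.s.

Take $f=K$ and $\tau^2=\sigma^2\int K^2$. Using $g=K$ and $g=\sigma^2K^2-\tau^2K$, we find that, uniformly for $|x|\le A\sqrt n$,
\begin{equation}\label{eq:loc}
T_n(x)=O_P(c_n),\qquad W_n(-x)=\tau^2T_n(x)+o_P(c_n),\qquad c_n/T_n(0)=O_P(1).
\end{equation}
Also, for every $\eps>0$ there is $A_\eps\in(0,1]$ such that, for large $n$,
\begin{equation}\label{eq:flat}
P\Big(\sup_{|x|\le A_\eps\sqrt n}|T_n(x)/T_n(0)-1|\le\eps\Big)\ge1-\eps.
\end{equation}
This proves the assertion about $b_n=o(\sqrt n)$. By \eqref{eq:loc} and the hypotheses, all parts of Theorem \ref{T3} apply on $[-A\beta_n,A\beta_n]$ for any fixed $A>0$, with $\log J_n\sim\log(\beta_n/h)$.

We have $G_n\subset\{|x|\le\min(b_n,\max_{t\le n}|x_t|+h)\}$ and $\max_{t\le n}|x_t|=O_P(\sqrt n)$. So for large $A$, $G_n\subset[-A\beta_n,A\beta_n]$ with probability close to one. On $G_n$ we have $T_n(x)>\eta T_n(0)$. Hence Theorem \ref{T3}(iii) and \eqref{eq:loc} show that the supremum in the statement is at most $\tau+o_P(1)$.

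For the lower bound take $\eps<1-\eta$. On the event in \eqref{eq:flat}, $[-A_\eps\beta_n,A_\eps\beta_n]\subset G_n$. Apply Theorem \ref{T3}(ii) on this interval. By \eqref{eq:loc}, on the same event the supremum is at least $\tau(1-\eps)/(1+\eps)-o_P(1)$. Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
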